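\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\M}{\mathcal{M}}

\begin{document}
\title{The optimal upper bound in the formula of Brezis, Van Schaftingen and Yung for $BV$ functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the optimal asymptotic upper bound for the weak-$L^1$ functional of Brezis, Van Schaftingen and Yung on all of $BV$. In dimension $N\ge3$ the sharp coefficient of the Cantor part equals that of the absolutely continuous part; this fails for $N=1$. In every dimension we characterize the $BV$ functions which obey the limit formula known for $W^{1,1}$, and show that some of them are singular. We also prove the uniform weak-type estimate with a constant within a factor $\frac{N+2}{N+1}$ of the best one.
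\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^N$ be open, $\g>0$ and $q\ge1$. For a measurable $u:\Omega\to\R^m$ and $s>0$ put
\[
\Phi_{s,q}(u,\Omega):=s\,\nu_\g\bigg(\bigg\{(x,y)\in\Omega\times\Omega:\frac{|u(y)-u(x)|^q}{|y-x|^{q+\g}}>s\bigg\}\bigg),
\]
where $d\nu_\g:=|y-x|^{\g-N}dx\,dy$. The case $\g=N$, in which $\nu_\g=\mathcal L^{2N}$, is due to Brezis, Van Schaftingen and Yung \cite{BVY}; general $\g$ was introduced in \cite{BSVY}. We write $\Phi_s:=\Phi_{s,1}$ and $d\omega:=d\mathcal H^{N-1}(\omega)$, and set
\[
k_{q,N}:=\int_{S^{N-1}}|\omega_1|^q\,d\omega,\qquad k_N:=k_{1,N}.
\]
We call $\Omega$ \emph{regular} if it is $\R^N$ or a bounded Lipschitz domain. Our starting point is the main theorem of Poliakovsky \cite{Pol}, which extends \cite{BVY} to non-smooth functions.

\begin{theorem}[\cite{Pol}]\label{thPol}
Let $\g=N$, let $\Omega$ be regular and $u\in L^q(\Omega)$. Then
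\begin{equation}\label{chain}
\frac{k_{q,N}}{N+q}\int_\Omega|\nabla u|^q\le\limsup_{s\to\infty}\Phi_{s,q}(u,\Omega)\le\sup_{s>0}\Phi_{s,q}(u,\Omega)\le C_\Omega^q\widetilde C_N\int_\Omega|\nabla u|^q .
\end{equation}
For $q=1$ the integral stands for $\|Du\|(\Omega)$. It is $+\infty$ outside $W^{1,q}$, respectively $BV$.
\end{theorem}

For $q>1$ the behavior as $s\to\infty$ is now known: on $\R^N$ the limit equals $\g^{-1}k_{q,N}\int|\nabla u|^q$ for every real-valued $u\in L^1_{loc}$, see \cite{Pol,BSVY,GP}. For $q=1$ it depends on the splitting $Du=D^au+D^ju+D^cu$ into the absolutely continuous, jump and Cantor parts.

\begin{theorem}[Lahti \cite{Lah}, Picenni \cite{Pic}]\label{thLP}
Let $u\in L^1_{loc}(\R^N)$ be such that $Du$ is a finite measure. Then
\[
\liminf_{s\to\infty}\Phi_s(u,\R^N)\ge\frac{k_N}{\g}\|D^au\|(\R^N)+\frac{k_N}{\g+1}\big(\|D^ju\|+\|D^cu\|\big)(\R^N).
\]
If $D^cu=0$, the limit exists and equals the right-hand side.
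\end{theorem}

The inequality is from \cite{Lah}, where it is also shown that the limit may not exist, and the last assertion is from \cite{Pic}. We refer to \cite{Pic2} for a recent account, which includes the results on $\Gamma$-convergence. Four questions remain.
\begin{itemize}
\item[\bf(i)] What is the optimal upper bound for $\limsup\Phi_s$ when $D^cu\ne0$? As observed in \cite{Pic}, no convenient class of functions is strongly dense in $BV$. To our knowledge, only the uniform bound, as in \eqref{chain}, was available for the Cantor part.
\item[\bf(ii)] Which lower and upper limits can a Cantor part produce?
\item[\bf(iii)] Which $u\in BV$ satisfy the formula $\lim\Phi_s=\g^{-1}k_N\|Du\|$? Open problem (c) in \cite{Pol} asks whether it extends beyond $W^{1,1}$. By \cite{BSVY} it fails for the characteristic function of a ball.
\item[\bf(iv)] How large must the last constant in \eqref{chain} be, in particular for $q=1$? The covering argument of \cite{BVY} loses a factor exponential in $N$.
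\end{itemize}

For a finite positive measure $\mu$ on $\R$ let $V_\mu(x,t):=t^{-1}\mu((x,x+t])$ and
\begin{gather*}
F_s(\mu):=s\int_0^\infty t^{\g-1}\mathcal L^1\big(\{x:V_\mu(x,t)>st^\g\}\big)\,dt,\\
P_s(\mu):=\int_{S^{N-1}}|\omega_1|\,F_{s|\omega_1|^{-\g-1}}(\mu)\,d\omega,\\
\Lambda_{N,\g}:=\sup\big\{P_s(\mu):s>0,\ \mu(\R)=1\big\}.
\end{gather*}
Thus $P_s(\mu)$ is the energy, per unit cross-section, of a function of $x_1$ with derivative $\mu$; see \eqref{polar}. The main result concerns Question {\bf(i)}.

\begin{theorem}\label{thmain}
Let $\Omega$ be regular, $\g>0$ and $u\in BV(\Omega,\R^m)$. Then
\begin{multline}\label{main}
\limsup_{s\to\infty}\Phi_s(u,\Omega)\le\frac1\g\int_\Omega\int_{S^{N-1}}|\nabla u(x)\,\omega|\,d\omega\,dx\\
+\frac{k_N}{\g+1}\|D^ju\|(\Omega)+\Lambda_{N,\g}\|D^cu\|(\Omega).
\end{multline}
Moreover:
\begin{enumerate}
\item[(i)] If $N\ge3$, then $\Lambda_{N,\g}=k_N/\g$ for every $\g>0$.
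\item[(ii)] For all $N$ and $\g$ the constant $\Lambda_{N,\g}$ in \eqref{main} is optimal, already for $m=1$ and $\Omega=(0,1)^N$.
\item[(iii)] If $N=1$, or if $N=2$ and $\g>3$, then $\Lambda_{N,\g}>k_N/\g$.
\end{enumerate}
\end{theorem}

Matrices carry the Hilbert--Schmidt norm. For $m=1$ the first term in \eqref{main} is $\g^{-1}k_N\|D^au\|(\Omega)$. So, for real-valued $u$ and $\g=N\ge3$, the asymptotic part of \eqref{chain} with $q=1$ becomes
\begin{equation}\label{sharpchain}
\frac{k_N}{N+1}\|Du\|(\Omega)\le\liminf_{s\to\infty}\Phi_s(u,\Omega)\le\limsup_{s\to\infty}\Phi_s(u,\Omega)\le\frac{k_N}{N}\|Du\|(\Omega).
\end{equation}
The last inequality is the new one. There is no further restriction on the two limits, which settles Question {\bf(ii)} for $N\ge3$:

\begin{theorem}\label{thrange}
Let $N\ge1$, $Q=(0,1)^N$ and $\frac{k_N}{\g+1}\le\alpha\le\beta\le\frac{k_N}\g$. There is a continuous $u\in BV(Q)$ with $Du=D^cu$ and $\|Du\|(Q)=1$ such that
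\[
\liminf_{s\to\infty}\Phi_s(u,Q)=\alpha,\qquad\limsup_{s\to\infty}\Phi_s(u,Q)=\beta .
\]
\end{theorem}

In particular, the $W^{1,1}$ formula holds for some singular functions. The next result answers Question {\bf(iii)} in every dimension. Let $D_\omega u$ be the derivative in the direction $\omega$, and put
\[
\M(u):=\int_{S^{N-1}}\|D_\omega u\|(\Omega)\,d\omega,
\]
so that $\M(u)=k_N\|Du\|(\Omega)$ when $m=1$.

\begin{theorem}\label{thchar}
Let $\Omega$ be regular and $u\in BV(\Omega,\R^m)$. Then
\begin{equation}\label{liminf}
\frac{\M(u)}{\g+1}\le\liminf_{s\to\infty}\Phi_s(u,\Omega)\le\frac{\M(u)}\g .
\end{equation}
We have $\lim_{s\to\infty}\Phi_s(u,\Omega)=\M(u)/\g$ if and only if
\begin{equation}\label{second}
\lim_{s\to\infty}s\,\nu_\g\bigg(\bigg\{(x,y):x,y,\tfrac{x+y}2\in\Omega,\ \frac{|u(x)+u(y)-2u(\frac{x+y}2)|}{|y-x|^{1+\g}}>s\bigg\}\bigg)=0 .
\end{equation}
\end{theorem}

For Question {\bf(iv)} we obtain the following.

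\begin{theorem}\label{thsup}
Let $\Omega$ be open and convex, for instance $\Omega=\R^N$. For every $u\in BV(\Omega,\R^m)$,
\[
\sup_{s>0}\Phi_s(u,\Omega)\le\frac{\g+2}{\g+1}\cdot\frac{\M(u)}\g .
\]
For $q\ge1$ and $u\in W^{1,q}(\Omega,\R^m)$ the same holds for $\Phi_{s,q}$, with $\M(u)$ replaced by $\int_\Omega\int_{S^{N-1}}|\nabla u\,\omega|^q\,d\omega\,dx$.
\end{theorem}

\begin{remark}
On convex domains the last constant in \eqref{chain} may therefore be taken to be $\frac{N+2}{N+1}\cdot\frac{k_{q,N}}N$. By the limit formula of \cite{BVY} it cannot be less than $\frac{k_{q,N}}N$.
\end{remark}

Slicing along lines cannot by itself give \eqref{sharpchain}, because the inequality $F_s(\mu)\le\mu(\R)/\g$ is false, by Theorem \ref{thmain}(iii). The basis of all our proofs is that it becomes true after averaging in $s$.

\begin{theorem}\label{thone}
For every finite positive measure $\mu$ on $\R$ and every $s>0$,
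\begin{gather}
\int_0^12\tau\,F_{s\tau^{-\g}}(\mu)\,d\tau\le\frac{\mu(\R)}\g,\label{avg}\\
\frac{\mu(\R)}{\g+1}\le F_s(\mu)\le\frac{\g+2}{\g+1}\cdot\frac{\mu(\R)}\g .\label{twosided}
\end{gather}
\end{theorem}

Near a typical Cantor point, $u$ varies essentially in one direction. Lines of different inclinations then see the same profile at different values of $s$, and for $N\ge3$ this supplies the average needed in \eqref{avg}.

The reduction to lines, with H\"older's inequality for $q>1$, is taken from \cite{BVY}. The lower bounds in \eqref{liminf} and \eqref{twosided} are in substance due to Lahti \cite{Lah}. Subadditivity of difference quotients, which we apply to truncations, is used for powers in the Appendix of \cite{Pol}. The perturbation inequality \eqref{quasi} below also appears in that paper.

We leave two problems open.
\begin{itemize}
\item[\bf(a)] Is $\Lambda_{2,\g}=k_2/\g$ for $\g\le3$? For $\g=N=2$ we prove only $2\le\Lambda_{2,2}<2.16$, see Remark \ref{remtwo}.
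\item[\bf(b)] For $q=1$ and $N\ge3$, can the factor $\frac{\g+2}{\g+1}$ be removed from Theorem \ref{thsup}? For $N=1$ it cannot be replaced by $1$.
\end{itemize}

\section{Proof of Theorem \ref{thone}}
In this section $M:=\mu(\R)$, $V:=V_\mu$ and $F_s:=F_s(\mu)$. For $\theta\in(0,1)$, $v',v''\ge0$ and $\sigma>0$ let
\[
\delta_\theta(v',v'',\sigma):=\theta(v'-\sigma)_++(1-\theta)(v''-\sigma)_+-\big(\theta v'+(1-\theta)v''-\sigma\big)_+ .
\]
This vanishes unless $\sigma$ lies strictly between $v'$ and $v''$, in which case
\begin{equation}\label{tent}
\delta_\theta(v',v'',\sigma)=\min\big\{\theta|v'-\sigma|,\,(1-\theta)|v''-\sigma|\big\}.
\end{equation}
Inequality \eqref{avg} follows from an identity with a non-negative remainder.

\begin{proposition}\label{prid}
For every $s>0$,
\begin{equation}\label{identity}
M=\g\int_0^12\tau\,F_{s\tau^{-\g}}\,d\tau+R_s(\mu),
\end{equation}
where
\[
R_s(\mu):=2\int_0^1\!\int_0^\infty\!\!\int_\R\delta_\theta\big(V(x,\theta t),V(x+\theta t,(1-\theta)t),st^\g\big)\,dx\,\frac{dt}t\,d\theta .
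\]
\end{proposition}

\begin{proof}
Put $d(r,\sigma):=\mathcal L^1(\{x:V(x,r)>\sigma\})\le M/\sigma$ and
\[
J(r,\sigma):=r\int_\R\big(V(x,r)-\sigma\big)_+dx=r\int_\sigma^\infty d(r,\sigma')\,d\sigma'\le rM .
\]
For fixed $r$, the function $t\mapsto2t^{-2}J(r,st^\g)$ is locally Lipschitz and tends to $0$ at infinity. Hence, for $t_0>0$ and $b:=\max\{r,t_0\}$,
\[
2b^{-2}J(r,sb^\g)=\int_b^\infty\Big(4t^{-3}J(r,st^\g)+2\g s\,t^{\g-3}\,r\,d(r,st^\g)\Big)dt .
\]
Integrate over $r\in(0,\infty)$, and substitute $r=\theta t$ on the right:
\begin{multline*}
\frac2{t_0^2}\int_0^{t_0}J(r,st_0^\g)\,dr+\int_{t_0}^\infty2t^{-2}J(t,st^\g)\,dt\\
=\int_0^1\int_{t_0}^\infty\Big(4t^{-2}J(\theta t,st^\g)+2\g\theta\,st^{\g-1}d(\theta t,st^\g)\Big)dt\,d\theta .
\end{multline*}
The second term on the left is finite, since $J(t,st^\g)=0$ when $st^{\g+1}\ge M$. We move it to the right, symmetrize $\theta\leftrightarrow1-\theta$ in the term containing $J(\theta t,\cdot)$, and use
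\begin{multline*}
J(\theta t,\sigma)+J((1-\theta)t,\sigma)-J(t,\sigma)\\
=t\int_\R\delta_\theta\big(V(x,\theta t),V(x+\theta t,(1-\theta)t),\sigma\big)\,dx .
\end{multline*}
Also $\int_0^\infty st^{\g-1}d(\theta t,st^\g)\,dt=F_{s\theta^{-\g}}$. So, by monotone convergence, the resulting right-hand side tends to that of \eqref{identity} as $t_0\to0$.

Finally, for $r\le1$ and any $L>0$, integration over $x\in(-L-1,L)$ gives
\[
r\big(\mu([-L,L])-(2L+1)\sigma\big)\le J(r,\sigma)\le rM .
\]
Therefore $2t_0^{-2}\int_0^{t_0}J(r,st_0^\g)\,dr\to M$.
\end{proof}

\begin{corollary}\label{corw}
If $\rho\ge0$ is non-increasing on $(0,\infty)$, then
\[
\int_0^\infty\rho(\theta)\,\theta\,F_{s\theta^{-\g-1}}\,d\theta\le\frac M\g\int_0^\infty\rho(\theta)\,\theta\,d\theta .
\]
\end{corollary}

\begin{proof}
By \eqref{avg} with $sT^{-\g}$ in place of $s$, the inequality
\[
\int_0^\infty w(\tau)\,\tau F_{s\tau^{-\g}}\,d\tau\le\frac M\g\int_0^\infty w(\tau)\,\tau\,d\tau
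\]
holds for $w=\chi_{(0,T)}$. By superposition it holds for every non-increasing $w\ge0$. Now substitute $\theta=\tau^{\g/(\g+1)}$, for which $\theta\,d\theta=\frac\g{\g+1}\tau^{-2/(\g+1)}\,\tau\,d\tau$.
\end{proof}

A monotonicity property lets us pass from averages to single values of $s$.

\begin{lemma}\label{lemmon}
Fix $s>0$ and let $H(\theta):=(\g+1)\,\theta\,F_{s\theta^{-\g-1}}$. Then
\[
H(\theta_2)\ge H(\theta_1)+M(\theta_2-\theta_1)\qquad\text{for }0<\theta_1<\theta_2 .
\]
\end{lemma}

\begin{proof}
Let $f(x):=\mu((-\infty,x])$. For $h\in(0,M)$ and $\xi>0$ put
\[
X(h):=\inf\{x:f(x)>h\},\qquad r_h(\xi):=\Big(\frac{h-f(X(h)-\xi)}s\Big)^{1/(\g+1)} .
\]
The function $r_h$ is bounded and non-decreasing. For a.e.\ $h$ the monotone function $X$ is differentiable at $h$. Then $h-f(X(h)-\xi)\ge c\,\xi$ for some $c>0$ and all small $\xi$. For such $h$ we have $r_h>0$, and $p(\xi):=\xi/r_h(\xi)$ tends to $0$ as $\xi\to0$ and to $\infty$ as $\xi\to\infty$.

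In the definition of $F_{s\theta^{-\g-1}}$ we substitute $h=f(x)+s(t/\theta)^{\g+1}$ for fixed $x$, and then $x=X(h)-\xi$ for fixed $h$. This gives
\[
H(\theta)=\int_0^M\int_{B_h(\theta)}\frac{d\xi}{r_h(\xi)}\,dh,
\]
where $B_h(\theta):=\{\xi>0:f(X(h)-\xi+\theta r_h(\xi))>h\}$. Clearly
\[
\{p<\theta\}\subset B_h(\theta)\subset\{p\le\theta\}.
\]
Let $\xi_1:=\sup\{\xi:p(\xi)\le\theta_1\}$ and $\xi_2:=\inf\{\xi>\xi_1:p(\xi)\ge\theta_2\}$. Then $(\xi_1,\xi_2)\subset B_h(\theta_2)\setminus B_h(\theta_1)$. The monotonicity of $r_h$ gives $\xi_1\le\theta_1r_h(\xi_2)$ and $\xi_2\ge\theta_2r_h(\xi_2)$. Hence
\[
\int_{\xi_1}^{\xi_2}\frac{d\xi}{r_h(\xi)}\ge\frac{\xi_2-\xi_1}{r_h(\xi_2)}\ge\theta_2-\theta_1,
\]
and we integrate in $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thone}]
It remains to prove \eqref{twosided}. By Lemma \ref{lemmon}, the function $G(\theta):=H(\theta)-M\theta$ is non-decreasing. Letting $\theta_1\to0$ there shows that $G\ge0$. Corollary \ref{corw} with $\rho=\chi_{(0,T)}$ gives
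\begin{equation}\label{Gint}
\int_0^TG(\theta)\,d\theta\le\frac{MT^2}{2\g}.
\end{equation}
Thus $0\le G(1)\le\int_1^2G\le2M/\g$. Since $G(1)=(\g+1)F_s-M$, this is \eqref{twosided}.
\end{proof}

\section{Some consequences of Theorem \ref{thone}}
Here we prove Theorem \ref{thsup}, inequality \eqref{main} and Theorem \ref{thmain}(i). From now on $\Lambda:=\Lambda_{N,\g}$, which is finite by \eqref{twosided}. The letter $C$ denotes constants depending only on $N$ and $\g$.

We have $F_s(c\mu)=cF_{s/c}(\mu)$, so $P_s(\mu)\le\Lambda\,\mu(\R)$. If $\mu\le\mu'+\mu''$ and $0<\e<1$, an inclusion of level sets gives
\begin{equation}\label{quasi}
F_s(\mu)\le\frac1{1-\e}F_{(1-\e)s}(\mu')+\frac1\e F_{\e s}(\mu''),
\end{equation}
and the same holds for $P_s$. If $\mu=\mu^a+\mu^j$ is the sum of an absolutely continuous and an atomic measure, Theorem \ref{thLP} with $N=1$ says that
\begin{equation}\label{sbv}
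\lim_{s\to\infty}F_s(\mu)=\frac{\mu^a(\R)}\g+\frac{\mu^j(\R)}{\g+1}.
\end{equation}
By dominated convergence, $P_s(\mu)$ tends to $k_N$ times this value.

We use the slicing theory of \cite[Section 3.11]{AFP}. Let $u\in BV(\Omega,\R^m)$ and $\omega\in S^{N-1}$. For a.e.\ $y\in\omega^\perp$ the slice $r\mapsto u(y+r\omega)$ has bounded variation; let $\mu_{y,\omega}$ be its variation measure, extended by zero to $\R$. Then $\int_{\omega^\perp}\mu_{y,\omega}(\R)\,dy=\|D_\omega u\|(\Omega)$. The same identity holds on Borel subsets of $\Omega$, and separately for the absolutely continuous, jump and Cantor parts.

\begin{proof}[Proof of Theorem \ref{thsup}]
Since $\Omega$ is convex, polar coordinates give
\begin{equation}\label{slice}
\Phi_s(u,\Omega)\le\int_{S^{N-1}}\int_{\omega^\perp}F_s(\mu_{y,\omega})\,dy\,d\omega,
\end{equation}
and we apply \eqref{twosided}. If $u\in W^{1,q}$, a.e.\ slice $f$ satisfies
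\[
|f(r+t)-f(r)|^q\le t^{q-1}\int_r^{r+t}|f'|^q .
\]
So \eqref{slice} holds for $\Phi_{s,q}$, with $|f'|^q\mathcal L^1$ in place of $\mu_{y,\omega}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}(i)]
By \eqref{sbv}, $\Lambda\ge k_N/\g$ in every dimension. For $N\ge2$,
\[
P_s(\mu)=2\mathcal H^{N-2}(S^{N-2})\int_0^1(1-\theta^2)^{\frac{N-3}2}\,\theta\,F_{s\theta^{-\g-1}}(\mu)\,d\theta .
\]
If $N\ge3$, the weight $(1-\theta^2)^{(N-3)/2}\chi_{(0,1)}(\theta)$ is non-increasing. Corollary \ref{corw} then gives $P_s(\mu)\le k_N\,\mu(\R)/\g$.
\end{proof}

\begin{remark}\label{remtwo}
For $N=2$ and $M=1$, the monotonicity of $G$ and \eqref{Gint} yield
\[
P_s(\mu)=\frac4{\g+1}\int_0^{\pi/2}\big(\sin\varphi+G(\sin\varphi)\big)\,d\varphi\le\frac4{\g+1}\Big(1+\frac{\pi^2}{8\g}\Big).
\]
In particular $2\le\Lambda_{2,2}\le\frac43+\frac{\pi^2}{12}<2.16$.
\end{remark}

In the next lemma two points are joined by a broken line instead of a segment. In this way one slice is compared with all directions at once.

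\begin{lemma}\label{lemcube}
Let $Q$ be an open cube with edges parallel to an orthonormal basis $e_1,\dots,e_N$, and let $\theta_i>0$ satisfy $\sum_i\theta_i=1$. Then, for $u\in BV(Q,\R^m)$ and $s>0$,
\[
\Phi_s(u,Q)\le\Lambda\sum_{i=1}^N\frac{\|D_{e_i}u\|(Q)}{\theta_i}.
\]
\end{lemma}

\begin{proof}
Let $f$ be the distribution function of a measure $\mu$. Writing $z=t\omega/|\omega_1|$, we find
\begin{equation}\label{polar}
P_s(\mu)=s\int_{\R^N}|z|^{\g-N}\mathcal L^1\big(\{r:|f(r+z_1)-f(r)|>s|z|^{\g+1}\}\big)\,dz .
\end{equation}
Let $x,x+z\in Q$ with $z=\sum z_ie_i$. The points $x^i:=x+\sum_{l<i}z_le_l$, $1\le i\le N+1$, belong to $Q$. If $|u(x+z)-u(x)|>s|z|^{\g+1}$, then for some $i\le N$
\[
|u(x^i+z_ie_i)-u(x^i)|>\theta_is|z|^{\g+1}.
\]
Change variables from $(x,z)$ to $(x^i,z)$ and apply \eqref{polar} on each line parallel to $e_i$. The pairs satisfying the last inequality then have $\nu_\g$-measure at most
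\[
\frac1{\theta_is}\int_{e_i^\perp}P_{\theta_is}(\mu_{y,e_i})\,dy\le\frac\Lambda{\theta_is}\|D_{e_i}u\|(Q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{main}]
First let $u\in BV(\R^N,\R^m)$. Let $E_s$ be the level set defining $\Phi_s(u,\R^N)$, and introduce the measures
\begin{gather*}
\lambda_s(A):=s\,\nu_\g\big(E_s\cap(A\times\R^N)\big),\\
\kappa:=\frac1\g\Big(\int_{S^{N-1}}|\nabla u\,\omega|\,d\omega\Big)\mathcal L^N+\frac{k_N}{\g+1}\|D^ju\| .
\end{gather*}
We claim that, for every compact $K$,
\begin{equation}\label{claim}
\limsup_{s\to\infty}\lambda_s(K)\le\kappa(K)+\Lambda\|D^cu\|(K).
\end{equation}
The masses of $\lambda_s$ are bounded by Theorem \ref{thsup}. So it suffices to show that $\lambda\le\kappa+\Lambda\|D^cu\|$ for every weak$^*$ limit $\lambda$ of a sequence $\lambda_{s_n}$ with $s_n\to\infty$.

For $\delta>0$, dominated convergence gives
\begin{equation}\label{far}
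s\,\nu_\g\big(E_s\cap\{|y-x|\ge\delta\}\big)\le\iint_{E_s\cap\{|y-x|\ge\delta\}}\frac{|u(y)-u(x)|}{|y-x|^{N+1}}\,dx\,dy\to0 .
\end{equation}
Testing with functions in $C_c(Q)$, we get $\lambda(Q)\le\limsup_s\Phi_s(u,Q)$ for every open cube $Q$.

We bound this upper limit in two ways. The first is Lemma \ref{lemcube}. For the second, use \eqref{slice} on $Q$, split off the Cantor part of $\mu_{y,\omega}$ by \eqref{quasi}, and apply \eqref{sbv}, \eqref{twosided} and dominated convergence. Recalling that $\int_{S^{N-1}}\|D^j_\omega u\|\,d\omega=k_N\|D^ju\|$, we obtain
\begin{equation}\label{two}
\lambda\le\Lambda\sum_i\frac{\|D_{e_i}u\|}{\theta_i}\qquad\text{and}\qquad\lambda\le\frac\kappa{1-\e}+\frac C\e\|D^cu\|
\end{equation}
on all open cubes parallel to the basis $(e_i)$. Choose a dyadic grid of such cubes whose faces are $\lambda$-null. Then \eqref{two} extends to open sets, and by outer regularity to Borel sets.

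Let $Z$ be a Borel set carrying $D^cu$, with $\kappa(Z)=0$. Letting $\e\to0$ gives $\lambda\le\kappa$ outside $Z$. Next write $Du=B\|Du\|$ with $|B|=1$. By \eqref{two}, $\lambda=g\|Du\|$, where
\[
g(x)\le\Lambda\sum_i\frac{|B(x)e_i|}{\theta_i}.
\]
Outside one $\|Du\|$-null set this holds for a countable dense family of bases and weights, hence for all of them. By Alberti's theorem \cite{Alb}, $B$ has rank one a.e.\ with respect to the singular part of $\|Du\|$; for $m=1$ this is trivial. At such a point choose the basis so that $B(x)e_i=0$ for $i\ge2$, and let $\theta_1\to1$. Thus $g\le\Lambda$ a.e.\ on $Z$, and \eqref{claim} is proved.

If $\Omega$ is a bounded Lipschitz domain, extend $u$ to $BV(\R^N,\R^m)$ with $\|Du\|(\partial\Omega)=0$ (see \cite[Proposition 3.21]{AFP}), and take $K=\overline\Omega$.

If $\Omega=\R^N$ and $u$ has compact support, take for $K$ a neighborhood of the support and use \eqref{far}. Such functions are dense in $BV(\R^N,\R^m)$ in norm. For any $u,v$, Theorem \ref{thsup} gives
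\[
\Phi_s(u,\R^N)\le\frac1{1-\e}\Phi_{(1-\e)s}(v,\R^N)+\frac C\e\|D(u-v)\|(\R^N).
\]
The right-hand side of \eqref{main} is continuous in the $BV$ norm, so the general case follows.
\end{proof}

\section{Proof of Theorem \ref{thchar}}
Extend $u$ to $BV(\R^N,\R^m)$ with $\|Du\|(\partial\Omega)=0$. We write pairs of points as $(x,x+t\omega)$, so that $d\nu_\g=t^{\g-1}dx\,d\omega\,dt$. For a function $g(x,\omega,t)$ and $0\le\alpha<\beta\le1$ put
\[
[g]_s:=s\,\nu_\g(\{|g|>st^\g\}),\qquad g^{\alpha,\beta}(x,\omega,t):=g\big(x+\alpha t\omega,\omega,(\beta-\alpha)t\big).
\]
Then $[cg]_s=c[g]_{s/c}$ for $c>0$, and
\begin{equation}\label{rules}
[g+h]_s\le\frac{[g]_{(1-\e)s}}{1-\e}+\frac{[h]_{\e s}}\e,\qquad[g^{\alpha,\beta}]_s=[g]_{s(\beta-\alpha)^{-\g}} .
\end{equation}
Call $g$ \emph{negligible} if $[g]_s\to0$ as $s\to\infty$. By \eqref{rules}, negligible functions form a vector space, stable under $g\mapsto g^{\alpha,\beta}$. Adding one of them to $g$ changes neither $\liminf[g]_s$ nor $\limsup[g]_s$.

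Let $S:=(u(x+t\omega)-u(x))/t$. Let $tU$ be the variation of the slice of $u$ on the segment $(x,x+t\omega]$, and let $tV$ be the part of this variation carried by $\Omega$. Integrating \eqref{twosided} and \eqref{identity} over all lines, we see that $[U]_s$ is bounded, and that
\begin{equation}\label{lines}
[V]_s\ge\frac{\M(u)}{\g+1},\qquad\M(u)=\g\int_0^12\tau\,[V]_{s\tau^{-\g}}\,d\tau+\mathcal R_s,
\end{equation}
where
\[
\mathcal R_s:=2\int_0^1\int t^{-\g}\,\delta_\theta\big(V^{0,\theta},V^{\theta,1},st^\g\big)\,d\nu_\g\,d\theta\ge0 .
\]
Since $[U]_s$ is bounded, $g$ is negligible as soon as, for every $\e>0$, $|g|$ is at most $\e U$ plus a negligible function.

\begin{lemma}\label{lemred}
The quantities $\Phi_s(u,\Omega)$ and $[V]_s$ have the same lower and upper limits. Condition \eqref{second} holds if and only if $V^{0,1/2}-V$ is negligible.
\end{lemma}

\begin{proof}
Let $\chi$ be the indicator of the closed segments contained in $\Omega$, and $\chi'$ that of the closed segments meeting $\partial\Omega$. We first show that $\chi'U$ and $g:=U-|S|\ge0$ are negligible. By dominated convergence it suffices to do so on a.e.\ line.

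Let $f$ be the slice and $\mu:=\|Df\|$. We may assume that $\mu$ does not charge $\partial\Omega$. Since $U\le\mu(\R)/t$, only small $t$ matter as $s\to\infty$. For $t<\e$ we have $\chi'U\le V_{\mu'}$, where $\mu'$ is the restriction of $\mu$ to the $\e$-neighborhood of $\partial\Omega$. Next choose $\zeta\in C_c(\R,\R^m)$ with $|\zeta|\le1$ such that the positive measure $\mu'':=\mu-\zeta\cdot Df$ has mass at most $\e$. For small $t$, the oscillation of $\zeta$ on intervals of length $t$ is at most $\e$, and so $g\le V_{\mu''+\e\mu}$. The masses of $\mu'$ and $\mu''+\e\mu$ tend to $0$ with $\e$. Hence \eqref{twosided} shows that $\chi'U$ and $g$ are negligible.

The function $\chi_\Omega(x)\chi_\Omega(x+t\omega)|S|$ differs from $V$ by at most $g+\chi'U$. This proves the first assertion.

For the second, put
\[
T:=\tfrac12\big(S^{0,1/2}-S^{1/2,1}\big),\qquad W:=\tfrac12\big(U^{0,1/2}-U^{1/2,1}\big).
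\]
The numerator in \eqref{second} equals $t|T|$, and $|T|\le U$. So \eqref{second} means that $\chi T$ is negligible. Also $|V^{0,1/2}-V-\chi W|\le\chi'U$. The triangle inequality and the parallelogram law give
\[
|W|\le|T|+g,\qquad|T|^2\le W^2+U^2-|S|^2\le W^2+2gU .
\]
In particular $|T|\le|W|+\e U+g/\e$ for every $\e>0$. Thus $\chi T$ is negligible if and only if $\chi W$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thchar}]
Lemma \ref{lemred} and \eqref{lines} give \eqref{liminf}. It remains to show that $[V]_s\to\M(u)/\g$ if and only if $V^{0,1/2}-V$ is negligible. We use repeatedly that $V=\theta V^{0,\theta}+(1-\theta)V^{\theta,1}$.

\emph{Necessity.} If $[V]_s\to\M(u)/\g$, then $\mathcal R_s\to0$ by \eqref{lines}. Fix an integer $K\ge1$ and write $\sigma=st^\g$. Suppose that $|V^{0,\theta}-V^{\theta,1}|>\sigma$ and $V\le K\sigma$. Then, for some integer $1\le j\le3K+2$, the number $j\sigma/3$ lies between $V^{0,\theta}$ and $V^{\theta,1}$, at distance at least $\sigma/3$ from both. By \eqref{tent},
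\[
\int_0^1\theta(1-\theta)\big[V^{0,\theta}-V^{\theta,1}\big]_s\,d\theta\le\frac{[V]_{Ks}}K+\frac32\sum_{j=1}^{3K+2}\mathcal R_{js/3}.
\]
Letting $s\to\infty$ and then $K\to\infty$, we see that the left-hand side tends to $0$. Now $|V^{0,\theta}-V|\le|V^{0,\theta}-V^{\theta,1}|$, and $[V^{0,\theta}-V]_s$ is bounded uniformly in $\theta$ and $s$ by \eqref{rules}. Hence
\[
\int_0^1[V^{0,\theta}-V]_s\,d\theta\to0 .
\]
Finally, $V^{0,1/2}-V=(V^{0,\theta/2}-V)-(V^{0,\theta}-V)^{0,1/2}$ for every $\theta$. Applying \eqref{rules} and integrating in $\theta$, we get $[V^{0,1/2}-V]_s\to0$.

\emph{Sufficiency.} Let $V^{0,1/2}-V=V-V^{1/2,1}$ be negligible. By iteration, $V^{\alpha,\beta}-V$ is negligible for every dyadic interval $[\alpha,\beta]\subset[0,1]$. By averaging, so is $V^{0,\theta}-V$ for every dyadic rational $\theta$. The function $\theta\mapsto\theta V^{0,\theta}$ is non-decreasing. So, for dyadic rationals $\theta_1<\theta<\theta_2$,
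\[
\theta\,|V^{0,\theta}-V|\le|V^{0,\theta_1}-V|+|V^{0,\theta_2}-V|+(\theta_2-\theta_1)U .
\]
Therefore $V^{0,\theta}-V$ and $V^{0,\theta}-V^{\theta,1}$ are negligible for all $\theta\in(0,1)$.

By \eqref{tent}, $\delta_\theta(v',v'',\sigma)\le\min\{\sigma,|v'-v''|\}$, and $\delta_\theta$ vanishes unless $\max\{v',v''\}>\sigma$. Put $b:=2\sup_s[V]_s$. The inner integral in $\mathcal R_s$ is then at most $b$, and also at most $\e b+\e^{-1}[V^{0,\theta}-V^{\theta,1}]_{\e s}$ for every $\e>0$. Dominated convergence gives $\mathcal R_s\to0$.

Next fix $c>1$ and a small $\e>0$. Apply \eqref{rules} to $V$ and $V^{0,\theta}$, first with $\theta^{-\g}=c(1-\e)$ and then with $\theta^{-\g}=c/(1-\e)$. This gives
\[
[V]_{cs}\le\frac{[V]_s}{1-\e}+o(1),\qquad[V]_s\le\frac{[V]_{cs}}{1-\e}+o(1).
\]
So $[V]_{cs}-[V]_s\to0$ for every $c>1$. By \eqref{lines} and dominated convergence, $\g[V]_s\to\M(u)$.
\end{proof}

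\section{Proof of Theorems \ref{thmain}(ii) and \ref{thrange}}
Let $\mathcal P$ be the compact metrizable space of probability measures on $[\frac13,\frac23]$, with the weak topology. For $\mu\in\mathcal P$ put $u_\mu(x):=\mu((-\infty,x_1])$ on $Q=(0,1)^N$. Only pairs with $|y-x|<r:=s^{-1/(\g+1)}$ contribute to $\Phi_s(u_\mu,Q)$. So, by \eqref{polar},
\[
(1-r)^{N-1}P_s(\mu)\le\Phi_s(u_\mu,Q)\le P_s(\mu)\qquad\text{if }r<\tfrac13 .
\]
It is therefore enough to find non-atomic singular measures $\mu\in\mathcal P$ for which $P_s(\mu)$ has the required lower and upper limits.

Let $\mathcal U_j$ consist of those $\mu\in\mathcal P$ whose atoms all have mass less than $1/j$, and which give mass more than $1-1/j$ to some open set of Lebesgue measure less than $1/j$. Each $\mathcal U_j$ is open and dense. Every $\mu\in\bigcap_j\mathcal U_j$ is non-atomic and singular.

\begin{lemma}\label{lemcont}
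The map $(s,\mu)\mapsto P_s(\mu)$ is continuous on $(0,\infty)\times\mathcal P$.
\end{lemma}

\begin{proof}
Let $f$ be the distribution function of $\mu$. The set of pairs $x<y$ with $f(y)-f(x)=s(y-x)^{\g+1}$ is null. Indeed, for fixed $x$, a.e.\ $y$ in its section satisfies $f'(y)=(\g+1)s(y-x)^\g$, and for fixed $y$ this equation has at most one solution $x$.

If $(s_n,\mu_n)\to(s,\mu)$, the distribution functions converge outside a countable set. Hence the indicators of the level sets converge a.e., and they are supported in a fixed bounded set. So $F_{s_n}(\mu_n)\to F_s(\mu)$. We conclude by \eqref{twosided} and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}(ii)]
By Lemma \ref{lemcont}, the set
\[
\mathcal O_j:=\{\mu\in\mathcal P:P_s(\mu)>\Lambda-1/j\ \text{ for some }s>j\}
\]
is open. We check that it is dense. By monotone convergence and homogeneity, there are $s_0>0$ and a compactly supported probability measure $\mu_0$ with $P_{s_0}(\mu_0)>\Lambda-1/j$. Given distinct points $x_1,\dots,x_n\in(\frac13,\frac23)$, let $\mu_i$ be the image of $\mu_0/n$ under $x\mapsto x_i+rx$. For $s:=s_0/(nr^{\g+1})$, scaling gives $P_s(\mu_i)=P_{s_0}(\mu_0)/n$.

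An interval counted in $P_s(\mu_i)$ has length $O(r)$ and meets the support of $\mu_i$. For small $r$, no interval is counted for two values of $i$, so $P_s(\sum_i\mu_i)\ge P_{s_0}(\mu_0)$. Thus $\sum_i\mu_i\in\mathcal O_j$ for small $r$. As $r\to0$ this measure tends to $\frac1n\sum_i\delta_{x_i}$, and such averages are dense in $\mathcal P$.

By Baire's theorem there is $\mu\in\bigcap_j(\mathcal O_j\cap\mathcal U_j)$. It satisfies $\limsup_sP_s(\mu)=\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrange}]
If $\mu\in\mathcal P$ has no Cantor part, then $\ell(\mu):=\lim_sP_s(\mu)$ exists by \eqref{sbv}. It is an affine function of $\mu^a(\R)\in[0,1]$, with range $[\frac{k_N}{\g+1},\frac{k_N}\g]$. Let $c_j:=\alpha$ for even $j$ and $c_j:=\beta$ for odd $j$.

Let $\mathcal D_j$ consist of those $\eta\in\mathcal P$ without Cantor part for which $\ell(\eta)=c_j$, all atoms have mass less than $1/j$, and the support has Lebesgue measure less than $1/j^2$. This set is dense: approximate a given measure by finitely many small atoms, and spread a suitable fraction of each atom over a very short interval.

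We construct $\mu_1,\mu_2,\dots$ in rounds $j=2,3,\dots$, starting from some $\mu_1\in\mathcal D_1$. If $\bar\mu$ is the last measure obtained before round $j$, this round produces, one after another, the $j$ measures
\[
\frac{j-i}j\,\bar\mu+\frac1j(\eta_1+\dots+\eta_i),\qquad i=1,\dots,j,\quad\eta_i\in\mathcal D_j .
\]
Whatever the choice of the $\eta_i$, the following holds:
\begin{itemize}
\item $\|\mu_{n+1}-\mu_n\|(\R)\to0$;
\item $\ell(\mu_n)\in[\alpha,\beta]$, and both endpoints occur infinitely often;
\item the last measure of round $j$ belongs to $\mathcal U_j$.
\end{itemize}
By taking $\eta_i$ weakly close to $\bar\mu$, we can place $\mu_{n+1}$ in any given neighborhood of $\mu_n$.

We use this freedom as follows. Put $s_0:=1$ and $\mathcal B_0:=\mathcal P$. Once $\mu_n$ is known, choose $s_n>s_{n-1}+1$ such that
\[
|P_s(\mu_n)-\ell(\mu_n)|\le1/n\qquad\text{for }s\ge s_n/2 .
\]
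By Lemma \ref{lemcont}, there is a closed neighborhood $\mathcal B_n\subset\mathcal B_{n-1}$ of $\mu_n$ such that
\[
|P_s(\mu)-P_s(\mu_n)|\le1/n\qquad\text{for }\mu\in\mathcal B_n,\ 1\le s\le s_n .
\]
If $\mu_n$ ends round $j$, we also require $\mathcal B_n\subset\mathcal U_j$. Then we pick $\mu_{n+1}$ in the interior of $\mathcal B_n$.

By compactness there is $\mu\in\bigcap_n\mathcal B_n$, and it is non-atomic and singular. Put $d_n:=\|\mu_{n+1}-\mu_n\|(\R)$. For $0<\e\le\frac12$, \eqref{quasi} gives
\[
(1-\e)P_{s/(1-\e)}(\mu_n)-\frac{\Lambda d_n}\e\le P_s(\mu_{n+1})\le\frac{P_{(1-\e)s}(\mu_n)}{1-\e}+\frac{\Lambda d_n}\e .
\]
Since $d_n\to0$ and $\e$ is arbitrary, we get
\[
P_s(\mu)=P_s(\mu_{n+1})+o(1)=\ell(\mu_n)+o(1)\qquad\text{as }n\to\infty,
\]
uniformly for $s\in[s_n,s_{n+1}]$. Hence the lower and upper limits of $P_s(\mu)$ are $\alpha$ and $\beta$.
\end{proof}

\appendix
\section{Appendix}
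\begin{proof}[Proof of Theorem \ref{thmain}(iii)]
Fix $\xi>0$ and a small $\e>0$. Let $\mu_n$ have density $1+\e\cos\xi x$ on $(0,2\pi n/\xi)$ and vanish elsewhere. For intervals inside the support,
\[
V_{\mu_n}(x,t)=1+\e A(\xi x,\xi t),\qquad A(\varphi,\eta):=\int_0^1\cos(\varphi+\eta r)\,dr .
\]
Denote the mean over $\varphi\in(0,2\pi)$ by $\langle\cdot\rangle$. Then $\langle A\rangle=0$ and $\langle A^2\rangle=(1-\cos\eta)/\eta^2$.

Take $s=\tau^{-\g}$ with $0<\tau\le1$, and put $t=\tau T$, $\eta=\xi\tau$, $\varphi=\xi x$. The condition $V_{\mu_n}>st^\g$ reads $T^\g<1+\e A(\varphi,\eta T)$. By the implicit function theorem, for small $\e$ it is equivalent to $T<T_*$, where
\[
T_*^\g=1+\e A(\varphi,\eta)+\frac{\e^2}\g\,\eta\,A(\varphi,\eta)\,\partial_\eta A(\varphi,\eta)+O(\e^3),
\]
uniformly in $\varphi$ and $\eta\in[0,\xi]$. Only $T\le2^{1/\g}$ contributes, so the ends of the support contribute $O(1)$ to $F_s(\mu_n)$. Therefore
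\[
\lim_{n\to\infty}\frac{F_{\tau^{-\g}}(\mu_n)}{\mu_n(\R)}=\frac{\langle T_*^\g\rangle}\g=\frac1\g+\frac{\e^2}{2\g^2}\,\psi(\xi\tau)+O(\e^3),
\]
where
\[
\psi(\eta):=\eta\,\partial_\eta\langle A^2\rangle=\frac{\sin\eta}\eta-2\,\frac{1-\cos\eta}{\eta^2}.
\]
Integration over the sphere gives
\[
\Lambda\ge\frac{k_N}\g+\frac{\e^2}{2\g^2}I(\xi)+O(\e^3),\qquad I(\xi):=\int_{S^{N-1}}|\omega_1|\,\psi\big(\xi|\omega_1|^{1+1/\g}\big)\,d\omega .
\]
It suffices to find $\xi$ with $I(\xi)>0$. For $N=1$ we have $I=2\psi$, and $\xi=5\pi/2$ will do.

Let $N=2$ and $\g>3$, so that $c:=2\g/(\g+1)\in(\frac32,2)$. Then
\[
\frac{I(\xi)}{2c}=\frac1\xi\int_0^1\frac{\tau^{c-2}\sin\xi\tau}{\sqrt{1-\tau^c}}\,d\tau-\frac2{\xi^2}\int_0^1\frac{\tau^{c-3}(1-\cos\xi\tau)}{\sqrt{1-\tau^c}}\,d\tau .
\]
As $\xi\to\infty$, the second term is $O(\xi^{-c})$. In the first integral, separate the two endpoints by a smooth cutoff. The part near $0$ is $O(\xi^{1-c})$, as one sees by splitting at $\tau=1/\xi$ and integrating by parts once. Near $1$ the amplitude is $(c(1-\tau))^{-1/2}$ plus a function of bounded variation. So this part equals $\sqrt{\pi/(c\xi)}\,\sin(\xi-\frac\pi4)+O(1/\xi)$. Altogether,
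\[
\frac{I(\xi)}{2c}=\sqrt{\frac\pi c}\;\xi^{-3/2}\sin\Big(\xi-\frac\pi4\Big)+O(\xi^{-c}).
\]
Since $c>\frac32$, this is positive for $\xi=\frac{3\pi}4+2\pi l$ with a large integer $l$.
\end{proof}

\end{document}
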